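\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Asymptotically Exact Spectrum and Critical Exponents of the Anisotropic Two-Photon Rabi-Stark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Gamma-function quantization condition, with controlled errors, for the two-photon Rabi-Stark model near spectral collapse. It holds for every qubit splitting and includes anisotropic coupling. At complete collapse, we prove that the gap exponent is $3/4$ for any nonzero Stark coupling and $5/4$ when only anisotropy is present, and we obtain both amplitudes. The scaling function around this point is the same in both cases: it is the spectrum of an oscillator with a contact potential. Elsewhere in a finite window of qubit splittings, exactly one bound state survives, which corrects earlier counts. The other levels form quartets whose parity splitting has a continuously varying exponent. Outside the window the scaled spectrum is log-periodic, and infinitely many bound states accumulate geometrically with an explicit prefactor.
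\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model couples a qubit to one bosonic mode, and its spectrum is given by the zeros of a $G$ function \cite{Braak11,Chen12}. The two-photon quantum Rabi model (tpQRM), proposed for trapped ions and superconducting circuits \cite{Fel15,Fel18}, also displays spectral collapse. At a finite coupling $g_c$ a continuum forms, and bound states may remain below it \cite{Duan16,Chan20,Braak23}. The same happens in the two-photon Rabi-Stark model (tpRSM) \cite{Li20}. \'Swiderski and Zieli\'nski \cite{SZ} located the continuum rigorously for the tpRSM and for the anisotropic tpQRM, leaving the discrete spectrum undetermined.

The bound states disappear at one qubit splitting $\Delta_c$. This was shown by Li, Braak, and Chen for the anisotropic tpQRM \cite{LBC}, and by Li and Chen for the tpRSM \cite{LC}. From numerical fits, Ref.~\cite{LC} found that the gap closes as $(g_c-g)^{3/4}$ at $\Delta_c$ and as $(\Delta-\Delta_c)^2$ at $g_c$. It also argued that there are infinitely many bound states for all $\Delta\ne\Delta_c$, and estimated their accumulation rate from an inverse-square potential.

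More recently, Li, Wang, Chen, and Lin \cite{LWCL} obtained the exponents $1/2$ and $5/4$ for the same-parity and different-parity gaps of the anisotropic tpQRM. They used exact diagonalization and an adiabatic approximation restricted to $|\Delta-\Delta_c|\ll(g_c-g)^{1/4}$. Two questions remain. What is the collapsing spectrum beyond this narrow region? Do the exponents $3/4$ and $5/4$ describe different critical points? We answer both for a Hamiltonian that contains all these models.

With the cavity frequency set to one, the anisotropic tpRSM is
\begin{equation}
H=a^\dagger a+g\sigma_z(a^2+a^{\dagger2})+i\alpha g\sigma_y(a^2-a^{\dagger2})
-\sigma_x\Big(\frac\Delta2+Ua^\dagger a\Big),
\end{equation}
where $|U|<1$ and $|\alpha|<1$ are fixed. The model of Ref.~\cite{LC} has $\alpha=0$. That of Refs.~\cite{LBC,LWCL} has $U=0$ and $\alpha=(1-r)/(1+r)$, up to a rescaling of $g$. We take $0<g\le g_c$ and write
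\begin{gather}
\gamma=(1-U^2)^{-1/2},\qquad \kappa=\sqrt{1-\alpha^2},\qquad g_c=\frac1{2\gamma},\qquad \beta=\sqrt{1-g^2/g_c^2},\nonumber\\
E_c=-\frac1{2\gamma^2}-\frac{U\Delta}2,\qquad \Delta_c=U+\alpha,\qquad m_0=\frac{\Delta-U}2-\alpha .
\end{gather}
Let $|q,n\rangle$ be the Fock state with $2(n+q-\frac14)$ photons, where $q=\frac14,\frac34$, and put $s=1-2q$. The index $q$ and the parity $p=\sigma_x(-1)^n=\pm1$ are conserved. Each block $(q,p)$ is a Jacobi matrix with nonzero off-diagonal elements of order $n$. It is essentially self-adjoint by Carleman's criterion, and its eigenvalues are simple. Below, $\simeq$ means that the ratio of the two sides tends to one, and $(x)_n=\Gamma(x+n)/\Gamma(x)$.

\section{Energy spectra near the collapse point}\label{near}

We first remove the Stark term by a congruence, similar to the one relating the tpQRM to the non-commutative harmonic oscillator \cite{Nak,HS}. Let $M=1-U\sigma_x$ and $\lambda=\gamma^2(E-E_c)$. Since $M^{1/2}\sigma_{y,z}M^{1/2}=\sigma_{y,z}/\gamma$, the representation $a=(x+\partial_x)/\sqrt2$ gives
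\begin{equation}
H-E=M^{1/2}(h-\lambda)M^{1/2},\qquad
h=\begin{pmatrix}Ax^2-B\partial_x^2&-d+\eta D\\-d-\eta D&Bx^2-A\partial_x^2\end{pmatrix}.
\label{h}
\end{equation}
Here $A=(1+g/g_c)/2$, $B=1-A$, $\eta=\alpha g/g_c$, $D=x\partial_x+\frac12$, and $d=(\Delta-U)/2+U\lambda$.

For $g<g_c$, define the small parameter $w_0\in(0,1)$ and the scaled energy $\cE$ by
\begin{equation}
w_0+w_0^{-1}=2\sqrt{1-\eta^2}/\beta,\qquad \lambda=2\kappa^2w_0\cE .
\label{w0}
\end{equation}
Thus $w_0\simeq\beta/(2\kappa)$, and $E=E_c+\Omega\cE$ with $\Omega\simeq\kappa\beta/\gamma^2$.

The Appendix constructs, for each $q$, a holomorphic function $G_p(\cE,m)$ that is real for real arguments. An energy is an eigenvalue in the block $(q,p)$ if and only if $G_p$ vanishes at
\begin{equation}
m=d-\eta=m_0+U\lambda+2\alpha B .
\label{m}
\end{equation}
This includes the exceptional eigenvalues. The behavior of $G_p$ as $w_0\to0$ is described by
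\begin{gather}
\cC_+=\frac{\Gamma(1+\nu)}{\Gamma\big(\frac{1+\nu-\cE}2\big)},\qquad
\cC_-=S_q\frac{\Gamma(1-\nu)}{\Gamma\big(\frac{1-\nu-\cE}2\big)},\label{C}\\
\nu=\frac1\kappa\sqrt{\tfrac14-m^2},\qquad
S_q=\sqrt{\frac2\pi}\,\Gamma\big(\tfrac32+\nu\big)\frac{\sin[\pi(\nu+s)/2]}{m+\alpha\nu}.\label{S}
\end{gather}
The next two statements are proved in the Appendix. They hold uniformly for bounded complex $\cE$ and for $m$ in a small complex neighborhood of $m_0$. The error terms are holomorphic, so they may be differentiated.

(G1) If $|m_0|<\frac12$, so that $\nu(m_0)>0$, the equation $G_p=0$ is equivalent to
\begin{equation}
C_+=p\,w_0^{\nu}\,C_-\,[1+o(1)] .
\label{G1}
\end{equation}
The functions $C_\pm=C_\pm^0+O(w_0)$ do not depend on $p$. One has $C_+^0=\cC_+$ everywhere, and $C_-^0=\cC_-$ along the zero set of $\cC_+$. For $q=\frac14$, $S_q$ has a pole at $m=-\alpha/2$, corresponding to $\Delta=\Delta_c$. Near this point the statement holds with $\cC_\pm$ replaced by $\mu\,\cC_\pm$, where $\mu=m+\alpha s$.

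(G2) If $|m_0|\ge\frac12$, then
\begin{equation}
G_p=N_p\big[w_0^{-\nu/2}\cC_+-p\,w_0^{\nu/2}\cC_-\big]+O(w_0^{1/4}),
\label{G2}
\end{equation}
where $N_p\ne0$ is independent of $\cE$ and $w_0$. Under Eq.~\eqref{m}, the main term may be evaluated at $m_0$. At $\nu=0$ it is understood as a limit. There $N_p$ has a simple pole for $p=p_0\equiv\operatorname{sgn}(sm_0)$, and a finite nonzero limit for $p=-p_0$.

By Rouch\'e's theorem, each simple real zero of a leading term is approached by exactly one zero of $G_p$. This zero is real by conjugation symmetry, and there are no other eigenvalues at bounded $\cE$. In the results below, $\nu$ and $S_q$ are evaluated at $m_0$. There are three regimes.

\emph{Inside the window, $|\Delta-U-2\alpha|<1$, with $\Delta\ne\Delta_c$.} Equation~\eqref{G1} tends to $\cC_+=0$. In all four blocks, therefore,
\begin{equation}
\cE_{n,p}^{(q)}\to2n+1+\nu,\qquad n=0,1,\dots
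\label{ladder}
\end{equation}
This is the spectrum of the inverse-square oscillator \cite{Cal}. Section~\ref{at} shows that the ground state is the only level below these quartets. At the points \eqref{ladder},
\[
\partial_\cE\cC_+=\tfrac12(-1)^{n+1}n!\,\Gamma(1+\nu),\qquad
\cC_-=(-1)^{n+1}S_q\frac{\Gamma(n+1+\nu)}{\Gamma(\nu)} .
\]
Also, $w_0^{\nu(m)}\simeq w_0^{\nu(m_0)}$ because $m-m_0=O(w_0)$. Subtracting Eq.~\eqref{G1} for the two parities gives $C_+(\cE_{n,+})-C_+(\cE_{n,-})=w_0^\nu[2\cC_-+o(1)]$. Hence
\begin{equation}
E_{n,+}^{(q)}-E_{n,-}^{(q)}=\frac{4\kappa\beta}{\gamma^2}\Big(\frac{\beta}{2\kappa}\Big)^{\nu}
\frac{\Gamma(n+1+\nu)}{n!\,\Gamma(\nu)\Gamma(1+\nu)}\,[S_q+o(1)] .
\label{split}
\end{equation}
Except at the isolated zeros of $S_q$, the parity splitting vanishes as a power of $g_c-g$ with the continuously varying exponent
\begin{equation}
\frac{1+\nu}2=\frac12+\frac14\sqrt{\frac{1-(\Delta-U-2\alpha)^2}{1-\alpha^2}} .
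\end{equation}
For $\alpha=0$ there are no such zeros in this regime, and the exponent takes every value in $(\frac12,\frac34)$.

\emph{At the edges, $|\Delta-U-2\alpha|=1$.} Now $\nu=0$ and $S_q=p_0$. For $p=-p_0$ and $p=p_0$, the main term of Eq.~\eqref{G2} is proportional, respectively, to
\[
\frac1{\Gamma(\frac{1-\cE}2)}\qquad\text{and}\qquad
\frac{\ln(1/w_0)+\mathrm{const}-(\Gamma'/\Gamma)(\frac{1-\cE}2)}{\Gamma(\frac{1-\cE}2)} .
\]
The limit \eqref{ladder} persists. Since $(\Gamma'/\Gamma)(-n-t/2)=2/t+O(1)$, the splitting becomes logarithmic:
\begin{equation}
E_{n,p_0}^{(q)}-E_{n,-p_0}^{(q)}\simeq\frac{2\kappa\beta}{\gamma^2\ln(1/\beta)} .
\end{equation}

\emph{Outside the window, $|\Delta-U-2\alpha|>1$.} Take $\nu=i|\nu|$. The reflection formula and the identity $m^2-\alpha^2\nu^2=\frac14-\nu^2$ give $|S_q|=1$. We can therefore define a real phase by
\begin{equation}
e^{i\vartheta_q}=\frac{\Gamma(1+i|\nu|)}{S_q\,\Gamma(1-i|\nu|)} .
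\end{equation}
By Eq.~\eqref{G2}, the levels at bounded $\cE$ are given by
\begin{equation}
|\nu|\ln\frac1{w_0}+\vartheta_q-2\,\mathrm{Im}\ln\Gamma\Big(\frac{1+i|\nu|-\cE}2\Big)=\pi j+o(1),
\label{cycle}
\end{equation}
with $j\in\mathbb Z$ and $p=(-1)^j$. The roots are simple, since $\mathrm{Im}\,\Gamma'/\Gamma>0$ in the upper half-plane. The scaled spectrum has no limit. It repeats asymptotically, with parities exchanged, whenever $g_c-g$ is reduced by the factor $e^{-2\pi/|\nu|}$. This accounts for the logarithmically spaced crossings of pole lines seen in Refs.~\cite{LBC,LC}.

\section{Energy spectra at the collapse point}\label{at}

At $g=g_c$ the essential spectrum starts at $E_c$, and the number of eigenvalues below $E_c$ is
\begin{equation}
N_b=\begin{cases}
0,&\Delta=\Delta_c,\\
1,&|\Delta-U-2\alpha|\le1,\ \Delta\ne\Delta_c,\\
\infty,&|\Delta-U-2\alpha|>1 .
\end{cases}
\label{count}
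\end{equation}

To prove this, set $\lambda=0$ in Eq.~\eqref{h}, and write $\psi=M^{1/2}\Psi$ and $b=d-\eta/2$. At $g_c$ we have $b=(\Delta-\Delta_c)/2$, and $\langle\Psi|H-E_c|\Psi\rangle$ equals
\begin{equation}
\cQ_{b,\alpha}=T-2\,\mathrm{Re}\langle\psi_1,\,b\psi_2-\alpha x\psi_2'\rangle,\qquad
T=\|x\psi_1\|^2+\|\psi_2'\|^2 .
\end{equation}
This form is closed on the states with $T<\infty$. For $b=0$ it is at least $(1-|\alpha|)T$, so $N_b=0$, as in Refs.~\cite{LBC,LC}. The term containing $b$ is relatively form compact, because $(1+x^2)^{-1/2}(1-\partial_x^2)^{-1/2}$ is compact. Hence there is no essential spectrum below $E_c$. Trial states with $\psi_1=0$ and increasingly wide, disjointly supported $\psi_2$ show that it starts at $E_c$. By the min-max principle, $N_b$ is the largest dimension of a subspace on which $\cQ_{b,\alpha}$ is negative definite.

For $b\ne0$, choose
\[
\psi_1=\operatorname{sgn}(b)\,R^{1/4}e^{-Rx^2/2},\qquad \psi_2=R^{-1/4}e^{-x^2/(2R)} .
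\]
For large $R$, the $b$ term is negative and of order $R^{-1/2}$, while the rest is $O(R^{-1})$. Thus $N_b\ge1$.

On the subspace $\psi_2(0)=0$, we complete the square and use $2\,\mathrm{Re}\langle\psi_2/x,\psi_2'\rangle=\|\psi_2/x\|^2$. Since $b^2-\alpha b=\kappa^2(\frac14-\nu^2)$,
\begin{equation}
\cQ_{b,\alpha}=\Big\|x\psi_1-\frac{b\psi_2}x+\alpha\psi_2'\Big\|^2
+\kappa^2\Big[\|\psi_2'\|^2+\big(\nu^2-\tfrac14\big)\Big\|\frac{\psi_2}x\Big\|^2\Big].
\label{hardy}
\end{equation}
If $\nu^2\ge0$, this is nonnegative by Hardy's inequality $\|\psi_2'\|^2\ge\frac14\|\psi_2/x\|^2$. The subspace has codimension one, so $N_b\le1$. If $\nu^2<0$, take $\psi_2=\sqrt x\,f(\ln x)$ on $x>0$, with $f$ smooth and compactly supported, and choose $\psi_1$ to cancel the square. The bracket equals $\int(|f'|^2+\nu^2|f|^2)$, which is negative for sufficiently wide $f$. Disjoint translates of $f$ give $N_b=\infty$. This proves Eq.~\eqref{count}.

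Equation~\eqref{count} corrects Ref.~\cite{LC} for $0<|\Delta-U|\le1$. Infinitely many bound states were inferred there from a divergent Faddeev integral, but convergence of that integral is only a sufficient condition for finiteness. The window is also wider than the interval $\alpha<\Delta<3\alpha$ reported for $U=0$ in Ref.~\cite{LBC}.

The same form controls the lowest levels for $g<g_c$. Dropping the nonnegative diagonal terms proportional to $B$ gives $h\ge A\,\cQ_{b/A,\eta/A}$, with $|\eta/A|\le|\alpha|$. In Eq.~\eqref{hardy}, this changes $m_0$ by $O(\beta^2)$, which can be undone by a bounded perturbation of that size. For $|m_0|\le\frac12$, at most one level therefore lies below $E_c-K\beta^2$, for some constant $K$. If $\Delta\ne\Delta_c$, the Gaussian trial state keeps this level a finite distance below $E_c$. This justifies the labeling in Eq.~\eqref{ladder}.

A second bound follows from
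\[
|\langle\psi_1,\psi_2\rangle|\le\|\psi_1\|_{L^1}\|\psi_2\|_{L^\infty}
\le K\big(\|\psi_1\|\,\|x\psi_1\|\,\|\psi_2\|\,\|\psi_2'\|\big)^{1/2}\le K\|\psi\|\sqrt T .
\]
Minimizing the resulting lower bound on $h$ over $T$ shows that every level obeys
\begin{equation}
E-E_c\ge-K'b^2,\qquad b=(\Delta-\Delta_c)/2+\alpha B .
\label{lower}
\end{equation}

We now locate the shallow bound states. Unlike the series in Refs.~\cite{LBC,LC}, the present $G$ function can be constructed at $g=g_c$. There $w_0$ is an arbitrary small scale, with $\lambda=2\kappa^2w_0\cE$ and $\cE$ near a compact subset of $(-\infty,0)$. As shown in the Appendix, (G1) and (G2) remain valid after the replacement
\begin{equation}
1\big/\Gamma\big(\tfrac{1\pm\nu-\cE}2\big)\ \longrightarrow\ (-\cE/2)^{-(s\pm\nu)/2} .
\label{confl}
\end{equation}
Equation~\eqref{cycle} becomes $\vartheta_q-|\nu|\ln(-\lambda/4\kappa^2)=\pi j+o(1)$. For each $q$ and each large integer $j$, there is thus one bound state, of parity $(-1)^j$, with
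\begin{equation}
E_c-E_j^{(q)}\simeq4(1-U^2)(1-\alpha^2)\exp\Big(\frac{\vartheta_q-\pi j}{|\nu|}\Big),\qquad j\to\infty .
\label{tower}
\end{equation}
These are all but finitely many of the bound states. The geometric ratio is characteristic of inverse-square potentials \cite{Case}, and for $\alpha=0$ it confirms the estimate of Ref.~\cite{LC}. Equation~\eqref{tower} also fixes the absolute positions of both sequences.

\section{Quantum criticality}

Let $g\to g_c$ and $\Delta\to\Delta_c$ together, at a fixed value of
\begin{equation}
\Lambda=\frac{\sqrt\pi\,(\Delta-\Delta_c)}{4\kappa^{3/2}\sqrt\beta} .
\end{equation}
Then $\nu=\frac12+O(\sqrt\beta)$, so $w_0^\nu\simeq\sqrt{w_0}$. By Eq.~\eqref{lower}, no level escapes to $\cE=-\infty$. The $q=\frac34$ levels tend to $2n+\frac32$ by (G1).

For $q=\frac14$, we have $\mu=(\Delta-\Delta_c)/2+O(\beta)$ and $m+\alpha\nu=\mu/\kappa^2+O(\mu^2)$. Thus $\mu S_q\to\sqrt{2/\pi}\,\kappa^2$, and (G1) gives
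\begin{equation}
C_+=\frac{\sqrt\pi\,\mu}{2\Gamma(\frac34-\frac\cE2)}+O(\mu^2)+O(w_0),\qquad
C_-=\frac{\sqrt2\,\kappa^2}{\Gamma(\frac14-\frac\cE2)}+O(\mu)+O(w_0).
\label{Ccrit}
\end{equation}
Dividing Eq.~\eqref{G1} by $\sqrt{w_0}$, we find that the scaled levels converge to the roots of
\begin{equation}
\frac{\Gamma(\frac34-\frac\cE2)}{\Gamma(\frac14-\frac\cE2)}=p\Lambda .
\label{scaling}
\end{equation}
These roots are real and simple, because the reciprocal of the left side is $\pi^{-1/2}\sum_n(\frac12)_n/[n!\,(n+\frac14-\frac\cE2)]$. Equation~\eqref{scaling} is the known condition \cite{Busch} for the even levels of
\begin{equation}
H_{\rm eff}=\tfrac12(x^2-\partial_x^2)-2p\Lambda\,\delta(x),
\end{equation}
whose odd levels reproduce the $q=\frac34$ sector. For $\alpha=0$, Ref.~\cite{LC} introduced the size $L=1/|\Delta/U-1|$. In these terms, Eq.~\eqref{scaling} is the finite-size scaling function: on either side of $\Delta_c$, $L^2(E-E_c)$ becomes a function of $(1-g/g_c)L^4$.

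At $g=g_c$ we repeat this calculation with the replacement \eqref{confl}, choosing $w_0=(\Delta-\Delta_c)^2$. The limiting equation is $\sqrt{-\lambda}=p\sqrt{\pi/2}\,\mu/\kappa$. By Eq.~\eqref{count}, its root describes the only bound state. The gap to the continuum is therefore
\begin{equation}
\varepsilon(g_c)\simeq\frac\pi8\,\frac{1-U^2}{1-\alpha^2}\,(\Delta-\Delta_c)^2
\end{equation}
on both sides of $\Delta_c$. This proves the quadratic law fitted in Ref.~\cite{LC} and gives its coefficient.

Finally, set $\Delta=\Delta_c$ and let $g\to g_c$. Since $\Lambda=0$, both parities in the $q=\frac14$ sector have $\cE_{n,p}\to2n+\frac12$. The same-parity gap is $\simeq2\kappa\beta/\gamma^2$, with exponent $1/2$. The factor $\kappa$ agrees with the pole spacing in Ref.~\cite{LBC}, and is absent from the adiabatic spectrum of Ref.~\cite{LWCL}.

To resolve the doublets, regard $\cE$ and $\mu$ as independent. By Eq.~\eqref{Ccrit}, $(C_+^0,C_-^0)$ has a nondegenerate zero at $(\cE,\mu)=(2n+\frac12,0)$. The Appendix shows that $(C_+,C_-)$ is an invertible matrix times a vector holomorphic in $(\cE,\mu,w_0^2)$. The implicit function theorem then gives an exact common zero
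\[
(\cE^*,\mu^*)=(2n+\tfrac12,0)+O(\beta^2).
\]
At the physical level, Eq.~\eqref{m} gives $\mu=U\lambda+2\alpha B=O(w_0)$. Hence $\partial_\cE C_+=O(w_0)$ on the segment joining it to $(\cE^*,\mu^*)$. Integrating along this segment,
\begin{align*}
(-1)^nC_+&=\big[\tfrac12(\tfrac12)_n+o(1)\big](\mu-\mu^*)+O(w_0)(\cE-\cE^*),\\
(-1)^nC_-&=O(1)(\mu-\mu^*)-\big[n!\,\kappa^2/\sqrt2+o(1)\big](\cE-\cE^*).
\end{align*}
Substitution into Eq.~\eqref{G1} yields
\begin{equation}
\cE_{n,p}-\cE^*=-p\,\frac{(\frac12)_n}{n!}\,\frac{\mu-\mu^*}{\kappa^{3/2}\sqrt\beta}\,[1+o(1)] .
\label{lin}
\end{equation}

If $U\ne0$, then $\mu-\mu^*\simeq U\kappa\beta(2n+\frac12)$, so
\begin{equation}
E_{n,-}^{(1/4)}-E_{n,+}^{(1/4)}\simeq(4n+1)\frac{(\frac12)_n}{n!}\,U(1-U^2)\sqrt\kappa\,\beta^{3/2}.
\end{equation}
The two lowest levels of $H$ form the $n=0$ doublet. The energy gap is thus
\begin{equation}
\varepsilon\simeq2^{3/4}\,|U|\,(1-U^2)(1-\alpha^2)^{1/4}\,(1-g/g_c)^{3/4}\qquad(U\ne0).
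\label{gap34}
\end{equation}
If $U=0$, the shift $\mu^*$ matters. For $n=0$ the common zero lies exactly at $d^*=\alpha(1-\beta^2)/2$, by Eq.~\eqref{judd}. Then $\mu-\mu^*=d-d^*=\alpha\beta^2/2$, and
\begin{equation}
\varepsilon\simeq2^{5/4}\,|\alpha|\,(1-\alpha^2)^{-1/4}\,(1-g/g_c)^{5/4}\qquad(U=0,\ \alpha\ne0).
\label{gap54}
\end{equation}

Equations~\eqref{gap34} and \eqref{gap54} prove the exponents reported in Refs.~\cite{LC} and \cite{LWCL}, and Eq.~\eqref{lin} explains why they differ. The gap is proportional to $\sqrt\beta$ times the distance to an exact level crossing. This distance is of order $\beta$ with a Stark term and of order $\beta^2$ without it. Both are small on the scale $\sqrt\beta$ that enters $\Lambda$. The two exponents therefore describe corrections to the same scaling limit, and the value $3/4$ does not separate the universality classes of the two models.

\section{Conclusion}

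We have obtained the leading asymptotics of the collapsing levels of the anisotropic tpRSM for every qubit splitting. The index $\nu$ decides the behavior. For real $\nu$, at most one bound state survives, and away from $\Delta_c$ the other levels form the quartets \eqref{ladder}. For imaginary $\nu$, the scaled spectrum is log-periodic and the bound states follow Eq.~\eqref{tower}.

At complete collapse, the gap laws previously found by fitting or approximation now have proofs and exact amplitudes. The scaling function \eqref{scaling} depends on the Stark coupling and the anisotropy only through scale factors. All estimates are for fixed $U$ and $\alpha$ and bounded scaled energy. The limits $|U|\to1$ and $|\alpha|\to1$ require a separate analysis.

\section*{Appendix: Derivation of the $G$ function and its asymptotics}

\subsection{Construction}

We transform the eigenvalue problem into a Fuchsian system, as has been done for the non-commutative harmonic oscillator \cite{Ochiai,Nak}, and impose parity following Ref.~\cite{Braak11}. For $\mathrm{Re}\,w>0$ and $z=(1-w)/(1+w)$, introduce the squeezed states
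\[
\phi_w(x)=c_q\,w^qx^{2q-1/2}e^{-wx^2/2}=(1-z^2)^q\sum_{n\ge0}\sqrt{\frac{(2q)_n}{n!}}\,z^n\langle x|q,n\rangle,
\]
normalized for real $w$. Let $Y_j(w)=\int\phi_w\psi_j\,dx$ and $\theta=w\partial_w$. The operators $x^2$, $-\partial_x^2$, and $D$ act on $Y_j$ as $-2w^{-1}(\theta-q)$, $2w(\theta+q)$, and $-2\theta$. For $y=(w^{-1/2}Y_1,w^{1/2}Y_2)^T$, the equation $h\psi=\lambda\psi$ becomes
\begin{equation}
2P\,\theta y+Qy=0,\qquad
P=\begin{pmatrix}A-Bw^2&\eta\\\eta&A-Bw^{-2}\end{pmatrix},\qquad
Q=\begin{pmatrix}k(w)&m\\-m&-k(1/w)\end{pmatrix},
\label{ode}
\end{equation}
with $k(w)=sA+\lambda w+(s-2)Bw^2$. Parity acts as the symmetry $y(w)\mapsto\sigma_xy(1/w)$. For $g<g_c$, the zeros of $\det P$ are $\pm w_0$ and $\pm1/w_0$.

An eigenstate gives a solution holomorphic in $\mathrm{Re}\,w>0$. Conversely, for such a solution, $F=(1-z^2)^{-q}Y$ is holomorphic in $|z|<1$. It obeys a first-order system with polynomial coefficients and leading matrix
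\[
2z+(g/g_c)(1+z^2)\sigma_z+i\eta(1-z^2)\sigma_y .
\]
This matrix is invertible on $|z|=1$. Hence $F$ extends beyond the unit circle, its Taylor coefficients decay exponentially, and they define an eigenstate.

Put $u=w/w_0$. By Eq.~\eqref{w0}, $B/w_0^2=\kappa^2+O(w_0^2)$ is holomorphic in $w_0^2$. Near $u=1$, Eq.~\eqref{ode} takes the form $(u-1)\partial_uy=R(u)y$, with $R$ holomorphic in $(u,\cE,m,w_0^2)$. The matrix $R_0=R(1)$ is a nonzero column vector times the row
\[
(l_1,l_2)=(\eta,\,Bw_0^2-A)\,Q(w_0).
\]
Let $\rho=\operatorname{tr}R_0$. Start a Frobenius series from the null vector $(-l_2,l_1)^T/(4\kappa^2)$. Step $j$ of the recursion involves $(j-R_0)^{-1}=j^{-1}[1+R_0/(j-\rho)]$, so division by $\Gamma(1-\rho)$ removes all poles. Call the resulting solution $y$. It is holomorphic in the parameters, and we define
\begin{equation}
G_p=(y_1-p\,y_2)\big|_{w=1}.
\label{Gdef}
\end{equation}

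Either $y\not\equiv0$ spans the solutions holomorphic at $w_0$, or $y\equiv0$ and every solution is holomorphic there. If $\rho$ is not a positive integer, this follows from the recursion, with $y\equiv0$ exactly when $R_0=0$. If $\rho=j$, then $y$ is the solution of exponent $j$ multiplied by the obstruction to step $j$, and the same alternative follows.

In the first case, $G_p=0$ is equivalent to $y(w)=p\sigma_xy(1/w)$, by uniqueness of the initial value problem at $w=1$. This relation makes $y$ holomorphic at $1/w_0$ as well. In the second case, $G_+=G_-=0$, and the initial values $(1,\pm1)^T$ at $w=1$ give eigenstates of both parities. The zeros of $G_p$ are therefore exactly the eigenvalues of parity $p$.

For $\eta\ne0$, the condition $R_0=0$ says that the quadratic $\eta k(w)+m(A-Bw^2)$ vanishes at $w_0$ and $1/w_0$. The product and sum of its roots give
\begin{equation}
d^*=2q\alpha(1-\beta^2),\qquad\lambda^*=2q\beta\sqrt{1-\eta^2}.
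\label{judd}
\end{equation}
This is the lowest level crossing found in Ref.~\cite{LBC}.

\subsection{The limit $w_0=0$}

Write $y_1+\alpha y_2=u^{-s/2}\varphi$ and $y_2=u^{1-s/2}\chi$. At $w_0=0$, Eq.~\eqref{ode} reduces to
\begin{equation}
\varphi'=-\frac{m-\alpha s}2\,\chi,\qquad
(u^2-1)\chi'+[(1-s)u-\cE]\chi=\frac{\mu}{2\kappa^2}\,\varphi ,
\label{inner}
\end{equation}
with $\mu=m+\alpha s$. Set $\tau_\pm=-(s\pm\nu)/2$ and $c=q-\cE/2=-\rho$. In terms of $\mathbf F(\cdot,\cdot;c;\cdot)={}_2F_1/\Gamma(c)$, the solution constructed above is
\[
\varphi=\mathbf F\big(\tau_+,\tau_-;c;\tfrac{1-u}2\big),\qquad
\chi=\frac\mu{4\kappa^2}\,\mathbf F\big(\tau_++1,\tau_-+1;c+1;\tfrac{1-u}2\big).
\]
Denote it by $y^0$. For noninteger $\nu$, the hypergeometric connection formula at infinity \cite{DLMF} gives
\[
y^0=\sum_\pm\frac{2^{\tau_\pm}\,\Gamma(\pm\nu)}{\Gamma(1+\tau_\mp)\,\Gamma\big(\frac{1\pm\nu-\cE}2\big)}\,u^{\pm\nu/2}\,[\zeta_\pm+O(1/u)] .
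\]
The brackets are power series in $1/u$. The vectors $\zeta_\pm$ have $(y_1+\alpha y_2,\,y_2)=(\tau_\mp,\,\mu/2\kappa^2)$. They belong to the eigenvalues $\pm\nu/2$ of
\[
\cA=-\frac12\begin{pmatrix}1&\alpha\\\alpha&1\end{pmatrix}^{-1}\begin{pmatrix}s&m\\-m&-s\end{pmatrix},
\qquad\sigma_x\cA\sigma_x=-\cA .
\]
The components of $\zeta_+$ satisfy $(\nu+s)y_1+(m+\alpha\nu)y_2=0$. Comparing second components then gives $\zeta_-=2\tau_+\sigma_x\zeta_+/(m+\alpha\nu)$. With $\xi=2^{\tau_+}\zeta_+/[\nu\,\Gamma(1+\tau_-)]$, we obtain
\begin{equation}
y^0=\cC_+u^{\nu/2}[\xi+O(1/u)]+\cC_-u^{-\nu/2}[\sigma_x\xi+O(1/u)],
\label{conn}
\end{equation}
where $\cC_\pm$ are given by Eq.~\eqref{C} with
\[
S_q=-\frac{2^{\nu+1}\,\Gamma(1+\tau_-)}{\Gamma(\tau_+)\,(m+\alpha\nu)} .
\]
The reflection and duplication formulas turn this into Eq.~\eqref{S}.

The vector $\xi$ vanishes only for $q=\frac14$ and $\mu=0$. Near that point we use $\xi/\mu$ and $\mu\,\cC_\pm$ instead. Define $N_p=\xi_1-p\xi_2$. For $\nu\ne0$ it is nonzero, since otherwise $\sigma_x\xi=p\xi$ would belong to both eigenvalues of $\cA$. Its behavior at $\nu=0$, stated in (G2), follows from
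\[
N_p=-\xi_2\Big[\frac{m+\alpha\nu}{s+\nu}+p\Big].
\]
Indeed, $\xi_2$ has a simple pole there, and the bracket equals $p_0+p-\nu(m_0-\alpha s)/s^2+O(\nu^2)$, with $m_0\ne\alpha s$.

\subsection{Error bounds}

It remains to continue $y$ to $u=1/w_0$. On $2\le u\le1/w_0$, $P^{-1}$ is uniformly bounded, and Eq.~\eqref{ode} reads
\[
\theta y=(\cA+V_0+V_1)y,\qquad V_0=O(1/u),\qquad V_1=O(w_0^2u).
\]
Here $\cA+V_0$ is the system at $w_0=0$. Set $V_1=0$ for $u>1/w_0$, and put $V=V_0+V_1$. Then $\int\|V_1\|\,du/u=O(w_0)$. At any fixed $u$, $y=y^0+O(w_0^2)$.

To prove (G1), we use Levinson's method \cite{CL}. Let $\Pi_\pm$ be the spectral projections of $\cA$ for $\pm\nu/2$. The functions $u^{\pm\nu/2}f_\pm$ solve the system on $u\ge u_0$ if
\begin{align*}
f_+(u)&=\xi-\int_u^\infty\Pi_+Vf_+\frac{dt}t+\int_{u_0}^u\Big(\frac tu\Big)^{\nu}\Pi_-Vf_+\frac{dt}t,\\
f_-(u)&=\sigma_x\xi-\int_u^\infty\Big[\Pi_-+\Big(\frac ut\Big)^{\nu}\Pi_+\Big]Vf_-\frac{dt}t .
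\end{align*}
Since $\mathrm{Re}\,\nu>0$, the powers in the kernels have modulus at most one. For large fixed $u_0$ and small $w_0$, both equations are contractions in the supremum norm. Their solutions are holomorphic in $(\cE,m)$ and differ by $O(w_0)$ from those for $V_1=0$. The latter tend to $\xi$ and $\sigma_x\xi$ as $u\to\infty$, uniformly in the parameters. Thus the two solutions are independent, and
\[
f_+(1/w_0)=\xi+o(1),\qquad f_-(1/w_0)=\sigma_x\xi+o(1).
\]

Expand $y=\sum_\pm C_\pm u^{\pm\nu/2}f_\pm$. Evaluation at $u_0$ shows that $(C_+,C_-)$ is an invertible matrix times $y(u_0)$, which is holomorphic in $(\cE,m,w_0^2)$. It also gives $C_\pm=C_\pm^0+O(w_0)$. Comparison with Eq.~\eqref{conn} as $u\to\infty$ yields $C_+^0=\cC_+$, and $C_-^0=\cC_-$ wherever $\cC_+=0$. Both identities extend to integer $\nu$ by continuity, the second along the curves $\cE=2n+1+\nu$. Finally,
\[
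G_p=N_p\big\{w_0^{-\nu/2}C_+[1+o(1)]-p\,w_0^{\nu/2}C_-[1+o(1)]\big\},
\]
which proves (G1).

To prove (G2), restrict $m$ so that $|\mathrm{Re}\,\nu|\le\frac14$. The regular singularity of the limiting system at infinity is then nonresonant. It has a fundamental matrix $\Phi=[1+O(1/u)]u^{\cA}$, holomorphic in the parameters, with $\|\Phi^{\pm1}\|=O(u^{1/4})$. This includes $\nu=0$. Since $\int\|\Phi^{-1}V_1\Phi\|\,du/u=O(w_0^{1/2})$, Gronwall's inequality gives $\Phi^{-1}y=\Phi^{-1}y^0+O(w_0^{1/2})$. Therefore
\[
y\big|_{u=1/w_0}=w_0^{-\cA}\,(\cC_+\xi+\cC_-\sigma_x\xi)+O(w_0^{1/4}),
\]
which yields Eq.~\eqref{G2}. By Cauchy's estimate, changing $m$ by $O(w_0)$ changes the main term by $O(w_0^{3/4})$.

\subsection{The case $g=g_c$}

For $B=0$ and any scale $w_0$, the same substitutions give
\begin{align*}
\varphi'&=-\frac{m-\alpha s}2\chi-\kappa^2w_0^2\cE\,(\varphi-\alpha u\chi),\\
u^2\chi'+[(1-s)u-\cE]\chi&=\frac\mu{2\kappa^2}\varphi+\alpha w_0^2\cE\,u\,(\varphi-\alpha u\chi).
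\end{align*}
The origin is an irregular singularity of rank one, with distinct leading eigenvalues $0$ and $\cE$. One formal solution is a power series with $\varphi(0)=1$. The other contains $e^{-\cE/u}$ and grows as $u\to0^+$ when $\cE<0$. By the existence theorem for such singularities \cite{Wasow}, a unique solution is asymptotic to the power series in $|\arg u|<3\pi/2$. We use it in Eq.~\eqref{Gdef}.

This solution is holomorphic in $(\cE,m,w_0^2)$ for $\mathrm{Re}\,\cE<0$. To see this, integrate both equations from $0$. The second has the kernel $t^{-2}e^{\cE(1/t-1/u)}$, whose modulus has integral $1/|\mathrm{Re}\,\cE|$. On $(0,u_1]$ the square of the resulting integral operator has norm $O(u_1)$, so the iteration converges uniformly for small $u_1$.

An eigenstate has $Y$ bounded on $w>0$. This excludes the growing solution and forces $G_p=0$. Conversely, $G_p=0$ implies the parity relation. Since $Y_1\propto w^q(\varphi-\alpha u\chi)$ and $Y_2\propto w^q\chi$, the function $F$ is smooth up to $z=1$, and by parity up to $z=-1$. The other points of the unit circle are regular. The Taylor coefficients of $F$ thus decay faster than any power and define an eigenstate.

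At $w_0=0$, $\varphi=(-\cE/u)^{\tau_+}\,\mathsf U(\tau_+,1-\nu,-\cE/u)$, where $\mathsf U$ is Tricomi's function. Its connection formula \cite{DLMF} reads
\[
\varphi=\sum_\pm\frac{\Gamma(\pm\nu)}{\Gamma(\tau_\mp)}\Big(\frac{-\cE}u\Big)^{\tau_\pm}[1+O(1/u)] .
\]
This gives Eq.~\eqref{conn} with the replacement \eqref{confl}. The bounds on $V_0$ and $V_1$ are unchanged, so the proofs of (G1) and (G2) apply.

\end{document}
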